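\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\bG{\mathbf{G}}
\newcommand\bM{\mathbf{M}}
\newcommand\rH{\mathrm{H}}
\newcommand\HH{\mathrm{HH}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\RHom{\mathbf{R}\mathrm{Hom}}
\newcommand\End{\mathrm{End}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\GL{\mathrm{GL}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator\per{per}
\DeclareMathOperator\gr{gr}
\newcommand\ten{\otimes}
\newcommand\co{\colon\thinspace}
\newcommand\sh[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

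\begin{document}

\begin{abstract}
We show that finite-dimensional algebras over an algebraically closed field are graded derived equivalent whenever their periodic derived categories, or their Hom-finite $d$-cluster categories, are equivalent as triangulated categories. The equivalence need not lift to dg enhancements. This solves Fu's problem of characterising the algebras with a given root category. It also removes the compatibility condition from Amiot and Oppermann's theorem on cluster equivalence, and extends that theorem to all $d \ge 2$.
\end{abstract}

\title[Root categories, cluster categories and gradings]{Root categories and cluster categories determine algebras up to graded derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Rickard's theorem \cite{Ric1} says exactly when two algebras have triangle equivalent derived categories. Many categories in representation theory are instead triangulated hulls of orbit categories $\cD^b(A)/F$, in the sense of \cite{Kel2}. Taking $F$ to be the shift by $m$ gives the $m$-periodic derived category, called the root category when $m=2$. Taking $F$ to be the Serre functor shifted by $-d$ gives the $d$-cluster category.

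Both constructions lose information, and the problem is to say how much. Fu \cite[\S 4]{Fu} asked for a characterisation of the algebras which have the same root category up to triangle equivalence. Amiot and Oppermann \cite{AO1} asked how two algebras with triangle equivalent $2$-cluster categories are related. Under a compatibility condition, they showed that the algebras can be graded so that $\cD^b(\gr A) \simeq \cD^b(\gr B)$.

We answer both questions. The hull of $\cD^b(A)/F$ is the perfect derived category of a dg algebra $\hat{A}$, which is graded by powers of $F$ and also inherits every grading of $A$. Our main result, Theorem \ref{mainthm}, says that if $A$ and $B$ have triangle equivalent hulls, then $\cD^b(B)$ is the graded perfect derived category of $\hat{A}$ for a combination of these gradings. Consequently $A$ and $B$ always admit $\Z$-gradings with $\cD^b(\gr A) \simeq \cD^b(\gr B)$ (Corollary \ref{gradedcor}), and they are derived equivalent if $\HH^1(A)=0$ (Corollary \ref{notoruscor}).

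For periodic categories this becomes an exact criterion (Corollary \ref{periodiccor}). For even $m$, the $m$-periodic derived categories of $A$ and $B$ are triangle equivalent if and only if $A$ has a grading in degrees divisible by $m$ such that $B$ is derived equivalent to the resulting dg algebra with zero differential. In both the periodic and the cluster case, it also follows that triangle equivalent hulls have Morita equivalent dg enhancements (Corollaries \ref{periodiccor} and \ref{dgcor}).

The two presentations of the hull give two actions of the multiplicative group, and we would like to conjugate them into a common torus. However, the action coming from $B$ is only an action by triangle functors, and has no reason to respect the enhancement coming from $A$. We therefore work with the algebraic groups which the two actions generate on finitely many morphism spaces at a time. Each element of such a group is a finite word in the two actions, so is realised by a triangle autoequivalence. This lets us enlarge the set of objects on which two actions agree, one cone at a time (Proposition \ref{towerprop}). We use that procedure twice: first to show that every torus acting on the hull is accounted for by gradings of $A$ (Proposition \ref{maxprop}), and then to show that the resulting candidate for a tilting object generates.

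\subsubsection*{Relation with other work}

Fu showed that an algebra with the root category of a Dynkin quiver is derived equivalent to that quiver \cite[Theorem 4.3]{Fu}. Saito \cite{Sai} proved a periodic tilting theorem, which gives a sufficient condition for a category to be the $m$-periodic derived category of an algebra of global dimension at most $m$. Corollary \ref{periodiccor} gives a necessary and sufficient condition for two periodic derived categories to be equivalent, with no restriction on global dimension.

The theorem of Amiot and Oppermann described above is \cite[Theorem 8.7]{AO1}. Its hypotheses ask that the two canonical cluster-tilting objects be linked by mutations, and that the two gradings on the resulting endomorphism algebra combine to a $\Z^2$-grading. In \cite{AO3} they prove that an algebra cluster equivalent to a tree quiver is derived equivalent to it, which is a case of Corollary \ref{notoruscor}, and that this fails in type $\tilde{A}$. The closest work to ours is Pan's recent preprint \cite{Pan}, which takes up their question, for algebras of global dimension at most $2$, by way of compatible gradings on dg models. We use nothing from it, and claim no priority for those cases of Corollary \ref{gradedcor} which it covers. Our contribution is a comparison which starts from a bare triangle equivalence and applies to all $d$ and to periodic categories.

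Several ingredients have precedents. The use of tori of automorphisms to move gradings along equivalences is developed in \cite{Rou}. Lemma \ref{rigidlemma} is a version of the known principle that rigid objects are gradable; see \cite{KMV}, and \cite{AO2} for $2$-cluster categories. Proposition \ref{towerprop} is in the spirit of Rickard's result that a derived equivalence agrees with a standard one on objects \cite{Ric2}.

\tableofcontents

\subsubsection*{Notation}

We work over an algebraically closed field $k$ of any characteristic, and all categories and functors are $k$-linear. We write $\Hom^l(M,N)$ for $\Hom(M,N[l])$, and call $M$ \emph{rigid} if $\Hom^1(M,M)=0$. The word \emph{degree} refers to cohomological degree, and \emph{weight} to any additional grading. A \emph{lattice} is a free abelian group of finite rank.

The letters $A$ and $B$ denote finite-dimensional algebras. We take them to be basic and connected; Corollaries \ref{gradedcor}--\ref{dgcor} extend to the general case by treating one block at a time and applying Morita equivalence. We write $\per R$ for the category of perfect right modules over a dg algebra $R$, so $\per A=\cD^b(A)$ when $A$ has finite global dimension.

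\section{Background results}

We need two facts about algebraic groups. The abstract subgroup of $\GL(V)$ generated by finitely many tori is closed and connected \cite[Proposition 2.2]{Bor}, and the maximal tori of a linear algebraic group are conjugate \cite[Corollary 11.3]{Bor}.

\subsection{Graded dg algebras}

\begin{definition}
Let $L$ be a lattice, and let $R=\bigoplus_{\chi \in L}R_{\chi}$ be an $L$-graded dg algebra, with differential preserving weights. Say that $R$ is \emph{locally finite} if $\rH^lR=\bigoplus_{\chi}\rH^lR_{\chi}$ is finite-dimensional for each $l$.

Write $\per^LR$ for the thick subcategory generated by the weight shifts $R\sh{\chi}$ in the derived category of $L$-graded dg modules. A homomorphism $\lambda \co L \to \Z$ makes $R$ into a $\Z$-graded dg algebra, and we write $\per^{\lambda}R$ for the corresponding category.
\end{definition}

The forgetful functor $\pi$ satisfies
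\begin{equation}\label{homeqn}
\Hom^l(\pi M,\pi N)=\bigoplus_{\chi \in L}\Hom^l(M,N\sh{\chi})
\end{equation}
for $M \in \per^LR$ and any graded dg module $N$. We call the summand indexed by $\chi$ the part of weight $\chi$. In particular, $\pi \co \per^LR \to \per R$ is faithful and reflects isomorphisms. If $R$ is locally finite, both categories are Hom-finite and Krull--Schmidt.

Each $t \in \Hom(L,k^{\times})$ gives an automorphism of $R$, and hence a triangle autoequivalence $\rho_t$ of $\per R$. Rescaling the weight spaces of graded modules gives an isomorphism $\rho_t\pi \cong \pi$ of triangle functors. We choose conventions so that $\rho_t$ then acts on the part of \eqref{homeqn} of weight $\chi$ as multiplication by $t(\chi)$.

\begin{lemma}\label{rigidlemma}
If $R$ is locally finite, then $\pi\co \per^LR \to \per R$ preserves indecomposability, and its essential image contains all rigid objects.
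\end{lemma}
\begin{proof}
If $N$ is indecomposable, then $\End(\pi N)$ is a finite-dimensional $L$-graded algebra whose part of weight $0$ is local. After applying a homomorphism $L \to \Z$ which is injective on the weights occurring, \cite[\S 3]{GG} shows that $\End(\pi N)$ is local. By Krull--Schmidt, it now suffices to show that a rigid object $M$ is a summand of some $\pi N$.

Let $O=\bigoplus_{\chi} k\,z^{\chi}$ be the group algebra of $L$, with augmentation ideal $\mathfrak{m}$. Write $M^{\sharp}$ for the twist of the $R\ten O$-module $M \ten O$ by the $O$-linear automorphism sending $r \in R_{\chi}$ to $r\ten z^{\chi}$. This is a perfect $R\ten O$-module with $M^{\sharp}\ten_Ok=M$. Local finiteness implies that the cohomology groups of
\[
K:=\RHom_R(M,M^{\sharp})=\RHom_{R\ten O}(M\ten O,M^{\sharp})
\]
are finitely generated $O$-modules.

Take regular parameters $x_1,\ldots,x_r$ for $O_{\mathfrak{m}}$. Put $K_0:=K_{\mathfrak{m}}$, and let $K_i$ be the cone of $x_i$ on $K_{i-1}$, so $K_r\simeq\RHom_R(M,M)$. We have $\rH^1K_r=0$, and $\rH^1K_{i-1}/x_i$ embeds in $\rH^1K_i$, so Nakayama's lemma gives $\rH^1K_i=0$ for all $i$. The maps $\rH^0K_{i-1}\to \rH^0K_i$ are therefore surjective. Since $\mathfrak{m}$ annihilates $\End(M)$, the map $\rH^0K \to \End(M)$ is surjective too. Thus $M^{\sharp}\to M$ has a section in the derived category of $R$.

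As an $R$-module, $M^{\sharp}$ is graded, with $M\ten z^{\chi}$ in weight $\chi$. It is therefore a filtered homotopy colimit of objects of $\per^LR$. Because $M$ is compact, the section factors through one of them.
\end{proof}

Recall that an object $T$ is \emph{tilting} if it generates its category as a thick subcategory and $\Hom^l(T,T)=0$ for $l \ne 0$.

\begin{lemma}\label{tiltlemma}
Suppose that $T \in \per^LR$ becomes a tilting object of $\per^{\lambda}R$, with endomorphism algebra $B$. Then $B$ is graded by $\ker\lambda$, and $\per^LR\simeq \per^{\ker\lambda}B$.
\end{lemma}
\begin{proof}
For any $L$-graded dg module $N$, the $\lambda$-graded morphisms of degree $l$ from $T$ to $N$ are given by $\bigoplus_{\chi\in\ker\lambda}\Hom^l(T,N\sh{\chi})$. Hence the objects $T\sh{\chi}$, for $\chi \in \ker\lambda$, compactly generate the $L$-graded derived category, and have no morphisms of non-zero degree between them. The result follows from Keller's tilting theorem \cite[\S 9]{Kel1}.
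\end{proof}

\subsection{Periodic and cluster categories}

\begin{definition}\label{orbitdef}
An \emph{orbit algebra} $\hat{A}$ of $A$ is a $\Z$-graded dg algebra of one of the following types.
\begin{enumerate}
\item \emph{The $m$-periodic type}, for $m \ge 2$ even. Here $F:=[-m]$ and $\hat{A}:=A[u,u^{-1}]$, with zero differential and with $u$ central of degree $m$ and weight $1$.
\item \emph{The $d$-cluster type}, for $d \ge 2$ and $A$ of global dimension at most $d$. Here $F:=-\ten_AX$, for a bounded resolution $X$ of $\Hom_k(A,k)[-d]$ by finitely generated projective bimodules. The dg algebra
\[
\hat{A}:=\varinjlim_p\bigoplus_{n \ge 0}\underline{\Hom}_A(F^nA,F^pA)
\]
is the endomorphism algebra of $A$ in the dg orbit category of \cite[\S 5]{Kel2}, with weight $p-n$. We require $\rH^0\hat{A}$ to be finite-dimensional, i.e.\ $A$ to be $\tau_d$-finite.
\end{enumerate}
\end{definition}

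In the first case, $\per\hat{A}$ is the $m$-periodic derived category when $A$ has finite global dimension \cite{Sai,Sta}. In the second, $\per \hat{A}$ is the $d$-cluster category. It is Hom-finite, and $\hat{A}$ is a $d$-cluster-tilting object, by \cite[Theorem 4.10]{Ami} for $d=2$ and by \cite{Guo} in general.

Thus in both cases $\hat{A}$ is locally finite and $\rH^1\hat{A}=0$. Moreover, induction gives an equivalence
\[
\per A \simeq \per^{\Z}\hat{A},
\]
because $A \to \hat{A}_0$ is a quasi-isomorphism and $F^jA$ is sent to $\hat{A}\sh{j}$. We identify these two categories, and identify $F$ with $\sh{1}$.

If $A$ is graded by a lattice $L_A$, then $\hat{A}$ is graded by $\Z\oplus L_A$, provided that in the second case we choose $X$ to be a graded resolution.

\section{Comparing covers of a triangulated category}

Fix a triangulated category $\cC$.

\begin{definition}
A \emph{cover} $\pi \co \cD \to \cC$ is a composite
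\[
\cD=\per^{\Z}R \to \per R \simeq \cC,
\]
where $R$ is a locally finite $\Z$-graded dg algebra and the second functor is an arbitrary triangle equivalence.

Given a finite family $\bG=(G_a)$ of objects of $\cC$, a \emph{marked cover} of $(\cC,\bG)$ is a cover together with \emph{lifts}, meaning objects $\tilde{G}_a \in \cD$ and isomorphisms $\pi\tilde{G}_a\cong G_a$. By \eqref{homeqn}, a marked cover grades each of the finite-dimensional spaces
\[
V_N(\bG):=\bigoplus_{a,b}\bigoplus_{|l|\le N}\Hom^l(G_a,G_b), \qquad N \ge 0.
\]
Two marked covers \emph{agree to order $N$} if they give the same grading of $V_N(\bG)$.
\end{definition}

For a morphism $x$ between lifts, we write $\pi(x)$ for the corresponding morphism between members of $\bG$. These are precisely the morphisms of weight $0$.

\begin{definition}
Let $\Aut(\cC,\bG)$ be the group of isomorphism classes of triangle autoequivalences $g$ of $\cC$ equipped with isomorphisms $gG_a\cong G_a$.
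\end{definition}

This group acts linearly on each $\Hom^l(G_a,G_b)$, compatibly with composition. It also acts on marked covers: $g\pi$ has the same source and lifts as $\pi$, and its grading is the transport by $g$ of the grading for $\pi$. Every marked cover gives a homomorphism $\rho \co k^{\times}\to\Aut(\cC,\bG)$, with $\rho_t$ acting as $t^j$ in weight $j$.

\begin{lemma}\label{conelemma}
Let $\pi$ and $\pi'$ be marked covers of $(\cC,\bG)$ which agree to order $N+|i|+1$. Take a triangle
\[
P[i] \xrightarrow{f} Q \to M \to P[i+1]
\]
in $\cC$, where $P$ and $Q$ are finite direct sums of members of $\bG$ and $f$ has weight $0$. For each of the two covers, choose a triangle on the lift of $f$.

Then the two markings extend to the family $(\bG,M)$ so that the chosen triangles both map to the given one. Moreover, there exists $g \in \Aut(\cC,(\bG,M))$ such that
\begin{enumerate}
\item $\pi$ and $g\pi'$ agree to order $N$ on $(\bG,M)$,
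\item $g$ acts trivially on $V_N(\bG)$, and
\item $g$ fixes every morphism which has weight $0$ for both $\pi$ and $\pi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The markings extend because any two triangles on $f$ are isomorphic. All three maps in the triangle then have weight $0$ for both covers.

Let $\Gamma\subset \Aut(\cC,(\bG,M))$ be generated by the elements $\rho_t$ and $\rho'_t$ associated to the two covers. Every element of $\Gamma$ satisfies (3). In particular, $\Gamma$ acts on the long exact sequences of the triangle.

Let $\Gamma_0$ be the normal subgroup of $\Gamma$ generated by the elements $\rho_t^{-1}\rho'_t$, so $\Gamma=\rho(k^{\times})\Gamma_0$. It acts trivially on $V_{N+|i|+1}(\bG)$. By the long exact sequences, $V_N(\bG,M)$ has a finite $\Gamma$-stable filtration whose graded pieces are subquotients of sums of copies of $V_{N+|i|+1}(\bG)$. Thus $\Gamma_0$ acts unipotently on $V_N(\bG,M)$.

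The image of $\Gamma$ in $\GL(V_N(\bG,M))$ is generated by two tori, so is an algebraic group. Hence there exists $g \in \Gamma$ for which the images of $\rho$ and $g\rho'g^{-1}$ lie in a common torus. Multiplying $g$ on the left by some $\rho_s$, we may assume that $g \in \Gamma_0$, which gives (2). The element $\rho_t^{-1}g\rho'_tg^{-1}$ now acts semisimply on $V_N(\bG,M)$. It also lies in $\Gamma_0$, so acts unipotently. It therefore acts trivially, giving (1).
\end{proof}

\begin{proposition}\label{towerprop}
Let $\pi \co \per A \to \cC$ be a marked cover of $(\cC,\bG)$ whose lifts include the indecomposable projective modules $P_v$. Take objects $\tilde{M}_1,\ldots,\tilde{M}_s$ of $\per A$, regarded as lifts of the family $\bM:=(\pi\tilde{M}_r)_r$.

Then for every $N$ there exists $N'\ge N$ with the following property. Let $\pi' \co \cD'\to\cC$ be a marked cover of $(\cC,\bG)$ agreeing with $\pi$ to order $N'$, and write $P'_v$ for its lift of $\pi P_v$. Then there exist $g \in \Aut(\cC,\bG)$, acting trivially on $V_N(\bG)$, and lifts $\tilde{M}'_r$ of $\bM$ along $g\pi'$, such that:
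\begin{enumerate}
\item each $\tilde{M}'_r$ lies in the triangulated subcategory generated by the $P'_v$;
\item $\pi$ and $g\pi'$ agree to order $N$ on $(\bG,\bM)$;
\item if $\cD'=\per A$, with $P'_v=P_v$ and $\pi'=\pi$ on each $\Hom(P_v,P_{v'})$, then $\tilde{M}'_r=\tilde{M}_r$, and for $|l| \le N$ the automorphism $\alpha$ of $\Hom^l(\tilde{M}_r,\tilde{M}_{r'})$ defined by $\pi(\alpha x)=(g\pi')(x)$ is unipotent.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $w$ so that each $\tilde{M}_r$ is represented by a chain complex $C$ of finitely generated projective modules with $C_i=0$ for $|i|>w$. Brutal truncation gives triangles
\begin{equation}\label{towereqn}
C_i[i-1]\xrightarrow{f_i} C_{\le i-1}\to C_{\le i}\xrightarrow{q_i} C_i[i], \qquad -w \le i \le w.
\end{equation}
Put $N':=N+2w+s(2w+1)(w+2)$. We apply Lemma \ref{conelemma} to the images under $\pi$ of these triangles, taking the complexes in turn and $i$ in increasing order. At each step we adjoin $\pi C_{\le i}$ to the family, and replace $\pi'$ by its translate under the element which the lemma provides.

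Each step lowers the order of agreement by at most $w+2$, so at the end the covers agree to order $N+2w$ on the enlarged family. Let $g$ be the product of the elements used. Each new lift in $\cD'$ is a cone of a morphism between shifts of sums of the $P'_v$ and of lifts constructed earlier. This proves (1) and (2).

Under the hypotheses of (3), we claim that at each step the triangle chosen in $\cD'$ can be \eqref{towereqn} itself. Suppose this holds for the earlier steps. By Lemma \ref{conelemma}(3), the current cover $\pi'$ still coincides with $\pi$ on morphisms between projectives, and on all maps in the earlier triangles. Let $f' \co C_i[i-1]\to C_{\le i-1}$ be the morphism with $\pi'(f')=\pi(f_i)$. If $i=-w$ then $f'=0=f_i$. Otherwise,
\[
\pi'(q_{i-1}f')=\pi(q_{i-1}f_i)=\pi'(q_{i-1}f_i),
\]
where the second equality holds because $q_{i-1}f_i$ is a shift of a morphism between projectives. Since $\pi'$ is faithful, $q_{i-1}(f'-f_i)=0$. Thus $f'-f_i$ comes from $\Hom(C_i[i-1],C_{\le i-2})=0$, proving the claim.

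The formula in (3) now defines $\alpha$ on all morphisms of degree $l$ between lifts of the enlarged family, for $|l| \le N+2w$. It is compatible with composition and fixes the maps in \eqref{towereqn}, so it acts on the associated exact sequences. These give a finite $\alpha$-stable filtration of $\Hom^l(\tilde{M}_r,\tilde{M}_{r'})$, for $|l|\le N$, whose graded pieces are subquotients of sums of spaces $\Hom^{l'}(P_v,P_{v'})$ with $|l'|\le N+2w$. Those spaces vanish for $l' \ne 0$, and $\alpha$ is the identity on them for $l'=0$.
\end{proof}

\section{Covers of periodic and cluster categories come from gradings}

\subsection{The standard torus is maximal}

Let $e_v$ be the primitive idempotents of $A$, and let $I \subset \Aut(A)$ be the torus of conjugations by units $\sum_v c_ve_v$, for $c_v \in k^{\times}$. Choose a maximal torus $S$ of $\Aut(A)$ containing $I$. It preserves the $I$-invariant subalgebra $\prod_v e_vAe_v$ and is connected, so it fixes each $e_v$. Choose a decomposition $S=S_0\times I$, and let $L_A$ be the character lattice of $S_0$. Then $A$ is $L_A$-graded.

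Fix an orbit algebra $\hat{A}$, graded by
\[
L:=\Z\oplus L_A,
\]
and put $\cC:=\per\hat{A}$. Each $\lambda \co L \to \Z$ gives a cover $\pi_{\lambda}\co\per^{\lambda}\hat{A}\to\cC$. For the first projection $\pr \co L \to \Z$, this is the canonical functor $\pi\co \per A \to \cC$.

Fix also a family $\bG=(G_1,\ldots,G_n)$ of indecomposable rigid objects of $\cC$ which includes the objects $\pi P_v$; repetitions are allowed. By Lemma \ref{rigidlemma}, we can lift them to $\per^L\hat{A}$, and we lift $\pi P_v$ to $e_v\hat{A}$. This marks all the covers $\pi_{\lambda}$. Write $\tilde{G}_a\in\per A$ for the resulting lifts along $\pi$.

\begin{definition}
The \emph{standard torus} is $\bT:=\Hom(L\oplus\Z^n,k^{\times})$. It maps to $\Aut(\cC,\bG)$, with the first factor acting by the functors $\rho_t$, and the second by rescaling the isomorphisms attached to the objects $G_a$. Writing $\epsilon_a$ for the basis of $\Z^n$, it acts on the part of $\Hom^l(G_a,G_b)$ of weight $\chi \in L$ by the character $(\chi,\epsilon_b-\epsilon_a)$.
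\end{definition}

Consider the graph on the vertices $(a,j)$, for $j \in \{0,1\}$, in which $(a,i)$ and $(b,j)$ are joined whenever $\Hom^l(F^i\tilde{G}_a,F^j\tilde{G}_b)\ne 0$ for some $|l|\le N$. The algebra $A$ is connected, and every non-zero object of $\per A$ receives a non-zero morphism from a shift of some $P_v$. Hence there exists $N_0$ such that this graph is connected for all $N \ge N_0$.

\begin{lemma}\label{weightlemma}
For $N \ge N_0$, the characters of $\bT$ occurring in $V_N(\bG)$ generate $L\oplus\Z^n_0$, where $\Z^n_0$ consists of the vectors whose entries sum to $0$.
\end{lemma}
\begin{proof}
The part of $\bigoplus_{v,v'}\Hom(\pi P_v,\pi P_{v'})$ of $\pr$-weight $0$ is $A$, on which $\bT$ acts through $S$. The characters occurring in $A$ generate the character lattice of $S \subset \GL(A)$, which contains $L_A$. Modulo $L_A$, an edge from $(a,i)$ to $(b,j)$ contributes the character $(j-i,\epsilon_b-\epsilon_a)$. Since the graph is connected, these generate $\Z\oplus\Z^n_0$.
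\end{proof}

\begin{proposition}\label{maxprop}
For every $N \ge N_0$ there exists $N' \ge N$ with the following property. Let $H \subset \GL(V_{N'}(\bG))$ be a torus which contains the image of $\bT$ and is contained in the image of $\Aut(\cC,\bG)$. Then $H$ and $\bT$ have the same image in $\GL(V_N(\bG))$.
\end{proposition}
\begin{proof}
In this proof, weights are taken with respect to $\pi$. Choose $J$ so that all weights in $V_N(\bG)$ lie in $[-J,J]$. Let $N'$ be given by Proposition \ref{towerprop} for the objects $\tilde{M}_{a,j}:=F^j\tilde{G}_a$ with $|j|\le J+2$, and write $M_{a,j}:=\pi\tilde{M}_{a,j}$.

Take $h \in \Aut(\cC,\bG)$ acting by an element of $H$. As $H$ commutes with $\bT$, it preserves weights, so acts on $A$ by algebra automorphisms. Its image in $\Aut(A)$ is a torus containing $S$, and hence equals $S$. After multiplying $h$ by an element of $\bT$, we may thus assume that $h$ acts trivially on $A$.

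The marked cover $h\pi$ now satisfies all the hypotheses of Proposition \ref{towerprop}, including those of part (3). Replacing $h$ by $gh$ does not change its action on $V_N(\bG)$, which is semisimple. The lifts given by that proposition then extend $h$ to an element of $\Aut(\cC,(\bG,\bM))$. This element preserves weights on $V_N(\bG,\bM)$, and acts unipotently on the part of $V_N(\bM)$ of weight $0$.

Let $\iota_{a,j}\co G_a \to M_{a,j}$ be the canonical isomorphism, which has weight $-j$. Then $h(\iota_{a,j})=\iota_{a,j}z_{a,j}$ for a unit $z_{a,j}$ of the local algebra $E_a:=\End(\tilde{G}_a)$. Write $c_{a,j}\in k^{\times}$ for its residue.

Let $W$ be the part of $\Hom^l(G_a,G_b)$ of weight $j-i$, where $|l| \le N$ and $|i|,|j|\le J+2$. The map $x \mapsto \iota_{b,j}\,x\,\iota_{a,i}^{-1}$ identifies $W$ with the part of $\Hom^l(M_{a,i},M_{b,j})$ of weight $0$. Consequently the operator
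\[
x \mapsto z_{b,j}\,h(x)\,z_{a,i}^{-1}
\]
on $W$ is unipotent. The radical filtration of the $(E_b,E_a)$-bimodule $W$ is preserved by $h$, and the units act on its graded pieces through their residues. Every eigenvalue of $h$ on $W$ is therefore $c_{a,i}/c_{b,j}$, and semisimplicity gives
\begin{equation}\label{scalareqn}
h|_W=c_{a,i}/c_{b,j}.
\end{equation}

The pairs $(i,j)$ and $(i+1,j+1)$ give the same space $W$. If it is non-zero, then \eqref{scalareqn} shows that $c_{a,i+1}/c_{a,i}=c_{b,j+1}/c_{b,j}$. Apply this along the edges of our connected graph and of its translates by $F^i$, for $|i| \le J$. It follows that the ratio $c_{a,j+1}/c_{a,j}$ takes a single value $r$ for all $a$ and all $|j| \le J$. By \eqref{scalareqn}, $h$ thus acts on the part of $\Hom^l(G_a,G_b)$ of weight $j$ as $r^{-j}c_{a,0}/c_{b,0}$. This is the action of an element of $\bT$.
\end{proof}

\begin{proposition}\label{standardprop}
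Let $\pi'$ be any marked cover of $(\cC,\bG)$. Then there exist $\lambda \co L \to \Z$ and weight shifts of the lifts along $\pi_{\lambda}$ such that, for every $N$, some translate of $\pi'$ by $\Aut(\cC,\bG)$ agrees with $\pi_{\lambda}$ to order $N$.
\end{proposition}
\begin{proof}
Take $N \ge N_0$, and $N'$ as in Proposition \ref{maxprop}. The images of $\bT$ and $\rho'$ generate an algebraic subgroup of $\GL(V_{N'}(\bG))$, all of whose elements come from $\Aut(\cC,\bG)$. Choose a maximal torus $H$ of this group containing the image of $\bT$, and an element $g_N \in \Aut(\cC,\bG)$ conjugating $\rho'$ into $H$.

By Proposition \ref{maxprop}, $g_N\rho'g_N^{-1}$ acts on $V_N(\bG)$ by a cocharacter of the image of $\bT$. By Lemma \ref{weightlemma}, this is a homomorphism $\mu_N \co L\oplus\Z^n_0\to\Z$.

The characters occurring in $V_{N_0}(\bG)$ generate $L\oplus\Z^n_0$, and $\mu_N$ sends each of them to one of the finitely many $\pi'$-weights of $V_{N_0}(\bG)$. There are thus only finitely many possibilities for $\mu_N$, so some value $\mu$ occurs for arbitrarily large $N$. Write $\mu(\chi,\epsilon_b-\epsilon_a)=\lambda(\chi)+s_b-s_a$ with $s_a \in \Z$. This is the weight given by $\pi_{\lambda}$ once the lift of $G_a$ is shifted by $\sh{-s_a}$.
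\end{proof}

\subsection{Triangle equivalences give graded derived equivalences}

\begin{theorem}\label{mainthm}
Let $\hat{A}$ and $\hat{B}$ be orbit algebras, and suppose that $\per\hat{A}$ and $\per\hat{B}$ are triangle equivalent. Then there exist a surjection $\lambda \co L \to \Z$ and an object $T \in \per^L\hat{A}$ which becomes a tilting object of $\per^{\lambda}\hat{A}$ with endomorphism algebra $B$. In particular,
\[
\per B \simeq \per^{\lambda}\hat{A}.
\]
Moreover, for every $N$ there are isomorphisms
\begin{equation}\label{maineqn}
\Hom^l_{\per^{\lambda}\hat{A}}(T,T\sh{j})\cong \rH^l(\hat{B}_j), \qquad |l|\le N,\ j \in \Z,
\end{equation}
compatible with composition in this range of degrees.
\end{theorem}
\begin{proof}
The equivalence gives a cover $\pi_B \co \per B \to \cC$. Let $\bG$ consist of the objects $\pi P_v$ and $\pi_BQ_y$, where the $Q_y$ are the indecomposable projective $B$-modules. These are rigid, and are indecomposable by Lemma \ref{rigidlemma}. The same lemma allows us to mark $\pi_B$, and we use $Q_y$ as the lift of $\pi_BQ_y$.

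Apply Proposition \ref{standardprop} to $\pi_B$, and let $T \in \per^{\lambda}\hat{A}$ be the sum of the resulting lifts of the objects $\pi_BQ_y$. The elements of $\Aut(\cC,\bG)$ supplied by that proposition give the isomorphisms \eqref{maineqn}. Taking $j=0$ shows that $\End(T)\cong B$, and that $\Hom^l(T,T)=0$ for all $l \ne 0$.

To see that $T$ generates, we use Proposition \ref{towerprop} for the cover $\pi_B$ and the objects $B\sh{1}$ and $B\sh{-1}$ of $\per B$. For $\pi'$ we take a translate of $\pi_{\lambda}$ which agrees with $\pi_B$ to sufficiently high order. We obtain lifts $T_{\pm}$ of $\pi_B(B\sh{\pm 1})$ along a further translate of $\pi_{\lambda}$, lying in the thick subcategory generated by $T$. The canonical isomorphisms $\pi_BB \to \pi_B(B\sh{\pm1})$ have weight $\mp 1$ for $\pi_B$, and hence for this translate. They therefore come from isomorphisms $T \to T_{\pm}\sh{\mp 1}$. Thus the thick subcategory generated by $T$ contains $T\sh{\pm 1}$, and so contains $T\sh{j}$ for all $j$.

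The object $\pi_{\lambda}T\cong \pi_BB$ generates $\cC$. By \eqref{homeqn}, the objects $T\sh{j}$ therefore compactly generate the $\lambda$-graded derived category of $\hat{A}$. This proves that $T$ is tilting.

Finally, $\hat{A}\sh{i}$ and $\hat{A}\sh{j}$ are orthogonal in $\per^{\lambda}\hat{A}$ unless $i-j \in \lambda(L)$. Since $B$ is connected, $\per B$ has no non-trivial orthogonal decomposition, so $\lambda$ is surjective. The weight shifts used in forming $T$ can thus be realised in $\per^L\hat{A}$.
\end{proof}

The following extends \cite[Theorem 8.7]{AO1} to all $d$ and to periodic categories, with no compatibility condition.

\begin{corollary}\label{gradedcor}
If $\per\hat{A}$ and $\per\hat{B}$ are triangle equivalent, then there are $\Z$-gradings on $A$ and $B$ for which $\per^{\Z}A\simeq\per^{\Z}B$. For algebras of finite global dimension, this is a triangle equivalence
\[
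\cD^b(\gr A)\simeq\cD^b(\gr B).
\]
\end{corollary}
\begin{proof}
Let $L'$ be the image of $(\pr,\lambda)\co L \to \Z^2$, and let $K_A$ and $K_B$ be the kernels of the two projections $L' \to \Z$. Applying Lemma \ref{tiltlemma} to the objects $\hat{A}$ and $T$ gives
\[
\per^{K_A}A\simeq \per^{L'}\hat{A}\simeq\per^{K_B}B.
\]
If $L'$ has rank $2$, then $K_A\cong K_B\cong \Z$. Otherwise both kernels vanish, so $\per A \simeq \per B$, and we can take the trivial gradings.
\end{proof}

\begin{corollary}\label{notoruscor}
Suppose that the outer automorphism group of $A$ contains no non-trivial torus, as happens when $\HH^1(A)=0$. If $\per\hat{A}$ and $\per\hat{B}$ are triangle equivalent, then $A$ and $B$ are derived equivalent.
\end{corollary}
\begin{proof}
Since $I$ is a maximal torus of the group of inner automorphisms, the hypothesis gives $S=I$. Thus $L=\Z$ and $\lambda=\pm\pr$, so $\per^{\lambda}\hat{A}\simeq\per A$. If $\HH^1(A)=0$ then all derivations are inner, so the outer automorphism group is finite.
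\end{proof}

\subsubsection{Morita theory for periodic derived categories}

For $m=2$, the following solves the problem posed in \cite[\S 4]{Fu}.

\begin{corollary}\label{periodiccor}
Let $m \ge 2$ be even, and let $u$ have degree $m$. The following conditions are equivalent:
\begin{enumerate}
\item the categories $\per A[u,u^{-1}]$ and $\per B[u,u^{-1}]$ are triangle equivalent,
\item the dg algebras $A[u,u^{-1}]$ and $B[u,u^{-1}]$ are derived Morita equivalent,
\item there is a grading $A=\bigoplus_{i\in m\Z}A^i$ such that $B$ is derived Morita equivalent to the dg algebra $A^{\bullet}$ with zero differential.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1), and take $\lambda$ and $T$ as in Theorem \ref{mainthm}. Multiplication by the central unit $u$ gives an isomorphism $\Hom^0(\pi_{\lambda}T,\pi_{\lambda}T)\to\Hom^m(\pi_{\lambda}T,\pi_{\lambda}T)$, which raises weights by $\lambda(1,0)$. By \eqref{maineqn}, the source has weight $0$ and the target has weight $1$, so $\lambda(1,0)=1$.

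As $u$ is now a unit of weight $1$, the category $\per^{\lambda}\hat{A}$ is the perfect derived category of the part of $\hat{A}$ of weight $0$. That part is $\bigoplus_{\chi\in L_A}A_{\chi}u^{-\lambda(0,\chi)}$, which is the algebra $A$ with $A_{\chi}$ placed in degree $-m\lambda(0,\chi)$. The tilting object $T$ thus gives (3).

Given (3), the dg algebra $B[u,u^{-1}]$ is derived Morita equivalent to $A^{\bullet}[u,u^{-1}]$. The latter is isomorphic to $A[u,u^{-1}]$, by sending $a \in A^{mj}$ to $au^j$. This gives (2), which clearly implies (1).
\end{proof}

\begin{remark}
The grading in Corollary \ref{periodiccor} cannot be omitted. Let $Q$ be the quiver consisting of a path $0 \to 1 \to \cdots \to m+1$ and one more arrow $b \co 0 \to m+1$. Take $A:=kQ$ and $B:=kQ/\mathrm{rad}^2$. By Koszul duality, $B$ is derived Morita equivalent to $kQ$ with all arrows in degree $1$. Shifting the projective modules moves the arrows of the long path to degree $0$, and $b$ to degree $-m$. Hence $A$ and $B$ have equivalent $m$-periodic derived categories. They are not derived equivalent: the derivation sending $b$ to the long path gives a non-zero class in $\HH^{m+1}(B)$, whereas $\HH^{m+1}(A)=0$ because $A$ is hereditary.
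\end{remark}

\subsubsection{Enhancements of cluster categories}

Our last statement uses the characterisation of dg orbit categories by Hanihara and Iyama \cite{HI}. If a $\Z$-graded dg algebra $R$ generates $\per^{\Z}R$ as a thick subcategory, then $R$ is quasi-equivalent to the dg orbit category of $R_0$ by the invertible bimodule $R_1$.

\begin{corollary}\label{dgcor}
Let $A$ and $B$ be $\tau_d$-finite algebras of global dimension at most $d$, for $d \ge 2$. If their $d$-cluster categories are triangle equivalent, then the canonical dg enhancements of those categories are Morita equivalent.
\end{corollary}
\begin{proof}
Let $R$ be the derived endomorphism algebra of the object $T$ of Theorem \ref{mainthm}, graded by $\lambda$. It is Morita equivalent to $\hat{A}$, and it generates $\per^{\Z}R$ because $T$ is tilting. By \eqref{maineqn}, the cohomology of $R_0$ is $B$ in degree $0$, and the cohomology of $R_1$ is the $B$-bimodule $\Hom_k(B,k)$ in degree $d$. Truncation then identifies $R_0$ with $B$, and $R_1$ with $\Hom_k(B,k)[-d]$, up to quasi-isomorphism. Thus $R$ is quasi-equivalent to $\hat{B}$.
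\end{proof}

\begin{remark}
Corollaries \ref{periodiccor} and \ref{dgcor} produce some dg equivalence. They do not say that the triangle equivalence we started with lifts to the enhancements. The same distinction occurs in Rickard's theory \cite{Ric2}, where a triangle equivalence of derived categories gives rise to a standard equivalence without being shown to be standard itself.
\end{remark}

\end{document}
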